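\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbf F}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf Well-posedness of a nonlocal multi-phase system\\ with a general convex potential\\ and phase-dependent heat conductivity}
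\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the nonisothermal nonlocal multi-phase system of Colli, Krej\v c\'\i, Rocca and Sprekels. We show that their structural condition on the convex potential holds for every proper, convex, lower semicontinuous function on $\R^d$, so that global solutions exist for all such potentials. We then prove that the solution is unique as long as the temperature stays away from zero. The conductivity may depend on both temperature and phase, the boundary condition is of Robin type, the domain is Lipschitz, and the data need only be bounded. If the body exchanges heat with its surroundings and the initial and external temperatures have a positive lower bound, the solution is globally unique and its temperature is bounded uniformly in time. For an insulated body, uniqueness can fail at absolute zero.

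\medskip
\noindent{\bf Key words:} Phase transitions, nonlocal models, differential inclusions, uniqueness, measurable coefficients

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35K59, 35A02, 34A60, 45K05, 80A22

\section{Introduction}

This paper concerns a model of multi-phase transitions in a bounded container $\Omega\subset\R^N$, proposed in \cite{CKRS}. The absolute temperature $\theta$ and the order parameter $\chi\in\R^d$ satisfy
\begin{align}
&\big(e(\theta,\chi)+\lambda(\chi)+\beta\vp(\chi)\big)_t+b[\chi]\chi_t-\dive(k(\theta,\chi)\nabla\theta)=0,\label{eq1}\\
&\mu(\theta)\chi_t+\lambda'(\chi)+b[\chi]+(\beta+\theta)\partial\vp(\chi)+\theta\sigma'(\chi)+e_\chi(\theta,\chi)-\theta s_\chi(\theta,\chi)\ni0,\label{eq2}\\
&k(\theta,\chi)\nabla\theta\cdot{\bf n}+\gamma(\theta-\theta_\Gamma)=0\quad\text{on }\partial\Omega,\label{eq3}\\
&\theta(0)=\theta_0,\qquad\chi(0)=\chi_0.\label{eq4}
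\end{align}
Here $\vp$ is a convex potential, $k$ is the heat conductivity, and $\theta_\Gamma$ is the external temperature. Primes and the subscript $\chi$ denote gradients in $\R^d$. The thermal energy and entropy are determined by the specific heat $c_V$, and $b$ describes long range interactions:
\begin{gather*}
e(\theta,\chi)=\int_0^\theta c_V(v,\chi)\,dv,\qquad s(\theta,\chi)=\int_0^\theta\frac{c_V(v,\chi)}{v}\,dv,\\
b[\chi](x,t)=2\io\kappa(x,y)\,G'(\chi(x,t)-\chi(y,t))\,dy.
\end{gather*}
The thermodynamic derivation is given in \cite{CKRS}, and earlier versions of the model are studied in \cite{KRS1,KRS2}.

The existence theorem of \cite{CKRS} requires an implicit condition on $\vp$, their Hypothesis~2.1(xi). It is verified there for $d=1$, for indicator functions, and for functions of a Minkowski functional. The uniqueness theorem requires in addition that $k$ be independent of $\chi$, that $\gamma=0$, and that $c_V$ not vanish too fast at $\theta=0$. It also requires the solution operator of the inclusion to be Lipschitz continuous with values in $W^{1,1}$.

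We prove that the implicit condition always holds, with a constant depending only on $d$. We also prove uniqueness without any of the additional conditions, up to the first time at which the infimum of the temperature reaches zero. This time is infinite if $\gamma\not\equiv0$ and $\theta_0,\theta_\Gamma$ have a positive lower bound. If $\gamma\equiv0$, it can be finite, and uniqueness can then fail, for instance under Debye's law $c_V\sim\theta^3$.

Uniqueness with a coupling in the diffusion coefficient was obtained for another system in \cite{KP}, in smooth three-dimensional domains. A local theory for nonsmooth quasilinear problems in Sobolev--Morrey spaces is developed in \cite{GR}, and we also use Morrey bounds for $\nabla\theta$. Our problem has two further difficulties. For general $\vp$ we have no Lipschitz estimate for $\chi_t$, so the difference of two temperatures must be estimated without derivatives. Moreover, $\theta_0$ may be discontinuous, so the linearized equation has a scale-critical drift at $t=0$. We treat the first by $L^p$ maximal regularity, after proving that $\theta$ has more than half a time derivative. We treat the second by a localized $L^1$ contraction.

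Three assertions of \cite[Thm.~2.2]{CKRS} need correction (we refer to the arXiv version). The property $\theta\in L^2(0,\infty;V)$ holds only locally in time, as constant solutions show. For $\gamma\equiv0$, both the positivity of $\theta$ and its time-independent upper bound can fail. We therefore give a complete existence proof.

The results are stated in Section~\ref{main}. Section~\ref{incl} treats the differential inclusion, Section~\ref{exi} existence, and Section~\ref{uni} uniqueness. The counterexamples are in Section~\ref{cex}.

\section{Main results}\label{main}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected Lipschitz domain. We put $V=H^1(\Omega)$ and $Q_T=\Omega\times(0,T)$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Suprema and infima of measurable functions are essential ones. Let $\D$ be the domain of $\vp$, and
\[
\D_C=\{z\in\R^d:\ |\xi|\le C\text{ for some }\xi\in\partial\vp(z)\}.
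\]
The set $\D_C$ is closed, and $\vp$ is $C$-Lipschitz on it.

\begin{hypothesis}[Existence]\label{H}\
\begin{itemize}
\item[\rm(i)] $\vp:\R^d\to\R\cup\{+\infty\}$ is proper, convex and lower semicontinuous, and $\beta>0$.
\item[\rm(ii)] The functions $\lambda,\sigma$ on $\D$ and the even function $G$ on $\D-\D$ are bounded and have bounded Lipschitz gradients. The kernel $\kappa\in L^\infty(\Omega\times\Omega)$ is symmetric.
\item[\rm(iii)] $k$ is locally Lipschitz on $\R\times\D$, and $0<k_0\le k\le k_1$.
\item[\rm(iv)] $\mu>0$, and $(1+\theta)/\mu(\theta)$ is bounded and Lipschitz on $[0,\infty)$.
\item[\rm(v)] $c_V$ is continuous on $[0,\infty)\times\D$, with $c_V(0,\chi)=0$, $0<c_V\le\bar c$ for $\theta>0$, and $c_V\ge\underline c>0$ for $\theta\ge1$. Moreover, $|(c_V)_\chi|\le c_1c_V$ and $s(1,\chi)\le c_1$. The function $(c_V)_\chi$ is Lipschitz in $\chi$ uniformly in $\theta$, and $s_\chi$ is Lipschitz in $(\theta,\chi)$.
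\item[\rm(vi)] $0\le\theta_0\in L^\infty(\Omega)$, $\chi_0\in L^\infty(\Omega)^d$, and $\chi_0\in\D_{C_0}$ a.e.\ for some $C_0$.
\item[\rm(vii)] $0\le\gamma\in L^\infty(\partial\Omega)$ and $0\le\theta_\Gamma\in L^\infty(\partial\Omega\times(0,\infty))$.
\end{itemize}
\end{hypothesis}

These conditions follow from items (i)--(x) of \cite[Hyp.~2.1]{CKRS}. A \emph{solution on $(0,T)$} is a pair $(\theta,\chi)$ with
\[
0\le\theta\in L^\infty(Q_T)\cap L^2(0,T;V),\qquad e(\theta,\chi)_t\in L^2(0,T;V'),\qquad\chi,\chi_t\in L^\infty(Q_T)^d,
\]
which satisfies \eqref{eq2} a.e., has $\chi(0)=\chi_0$ and $e(\theta,\chi)(0)=e(\theta_0,\chi_0)$, and satisfies
\begin{equation}\label{weak}
\langle e(\theta,\chi)_t,z\rangle+\io k(\theta,\chi)\nabla\theta\cdot\nabla z+\ib\gamma(\theta-\theta_\Gamma)z=\io fz\qquad\forall z\in V
\end{equation}
for a.e.\ $t$, where $f=-(\lambda(\chi)+\beta\vp(\chi))_t-b[\chi]\chi_t$. A solution is \emph{global} if this holds for every $T<\infty$.

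\begin{theorem}[Existence]\label{thexi}
Under Hypothesis~\ref{H} there exists a global solution. Every solution on $(0,T)$ satisfies $\theta\le\bar\theta$, $|\chi_t|\le C$ and $\chi\in\D_C$, with constants depending only on the data and $T$. They are independent of $T$ if $\gamma\not\equiv0$ or $\inf\vp>-\infty$. If $\gamma\not\equiv0$ and $\theta_\Gamma>0$ a.e., then $\theta>0$ a.e.
\end{theorem}

The next hypothesis serves only to keep the temperature away from zero for all times.

\begin{hypothesis}[Global uniqueness]\label{HU}
One of the following holds:
\begin{itemize}
\item[\rm(a)] $\gamma\not\equiv0$ and $\inf\theta_\Gamma>0$;
\item[\rm(b)] $\gamma\equiv0$ and $\int_0^1\tilde c(v)v^{-2}\,dv=\infty$, where $\tilde c(v)=\inf\{c_V(v',\chi):v'\ge v,\ \chi\in\D\}$.
\end{itemize}
\end{hypothesis}

\begin{theorem}[Uniqueness]\label{thuni}
Let Hypothesis~\ref{H} hold and let $\inf\theta_0>0$. Let $T^*$ be the supremum of all $T$ for which some solution satisfies $\inf_{Q_T}\theta>0$.
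\begin{itemize}
\item[\rm(1)] We have $T^*>0$, and any two solutions coincide on $(0,T^*)$.
\item[\rm(2)] Let $T<T^*$. Suppose that data $(\theta_0^n,\chi_0^n,\theta_\Gamma^n)$ satisfy Hypothesis~\ref{H} with common bounds and converge in $L^2$ to $(\theta_0,\chi_0,\theta_\Gamma)$. Then any corresponding solutions converge to $(\theta,\chi)$ in $L^2(Q_T)\times C([0,T];L^2(\Omega)^d)$.
\item[\rm(3)] Under Hypothesis~\ref{HU}, $T^*=\infty$. In case {\rm(a)}, if $\D$ is bounded, then $\inf_{Q_\infty}\theta>0$.
\end{itemize}
\end{theorem}

The remaining restrictions cannot simply be dropped.

\begin{proposition}\label{prcex}
Let $\gamma\equiv0$ and $c_V=\min\{\theta,1\}^\alpha$ with $\alpha>1$. Each of the following occurs for some data that satisfy \cite[Hyp.~2.1]{CKRS} and have a constant $\theta_0>0$:
\begin{itemize}
\item[\rm(a)] $T^*<\infty$, and there is a continuum of global solutions;
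\item[\rm(b)] $T^*<\infty$, and every solution has $\theta=0$ for $t\ge T^*$;
\item[\rm(c)] the solution is unique, and $\theta\to\infty$ as $t\to\infty$.
\end{itemize}
\end{proposition}

\begin{remark}
For an insulated body with $c_V=\min\{\theta,1\}^\alpha$, global uniqueness thus holds for all data with $\inf\theta_0>0$ exactly when $\alpha\le1$. We do not decide uniqueness when $\inf\theta_0=0$, nor beyond $T^*$ among solutions with $\theta>0$ a.e. The continuity in (2) is qualitative; a Lipschitz estimate in the setting of \cite{CKRS} is given in Remark~\ref{lip}.
\end{remark}

\section{A differential inclusion}\label{incl}

Let $\alpha>0$ with $\alpha,1/\alpha\in L^\infty_{\rm loc}[0,\infty)$. For bounded measurable $g$ and $\zeta_0\in\D$, the problem
\begin{equation}\label{di}
\alpha\zeta_t+\xi=g,\qquad\xi\in\partial\vp(\zeta),\qquad\zeta(0)=\zeta_0
\end{equation}
has a unique absolutely continuous solution \cite[Ch.~III]{Br}. The following theorem says that \cite[Hyp.~2.1(xi)]{CKRS} is always satisfied.

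\begin{theorem}\label{thincl}
Let $\vp$ be proper, convex and lower semicontinuous on $\R^d$. If $|g|\le C$ and $\zeta_0\in\D_C$, then $|\xi|\le5^{4d+1}C$ a.e.
\end{theorem}

\begin{proof}
By a change of time and by scaling $\vp$, we may take $\alpha=C=1$. The Moreau--Yosida approximations satisfy $|\nabla\vp_\e(\zeta_0)|\le1$, and their trajectories converge locally uniformly to $\zeta$. So we may assume that $\vp\in C^{1,1}$. Then $\xi=\nabla\vp(\zeta)$ is continuous and $|\xi(0)|\le1$.

Suppose that $|\xi(T)|>5^n$. For $1\le i\le n$, let $t_i$ be the last time before $T$ with $|\xi(t_i)|=R_i:=5^i$. Write $\xi_i=\xi(t_i)$ and $\zeta_i=\zeta(t_i)$. Then $t_1<\dots<t_n$, and $|\xi|\ge R_i$ on $[t_i,T]$. Since $|\xi+\zeta_t|\le1$, on this interval
\[
-\vp(\zeta)_t=-\xi\cdot\zeta_t\ge\tfrac12\big(|\xi|^2-1+|\zeta_t|^2\big)\ge\sqrt{R_i^2-1}\;|\zeta_t|.
\]
For $i<j$ we have $\zeta_i\ne\zeta_j$, and convexity gives
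\[
\xi_i\cdot(\zeta_i-\zeta_j)\ge\vp(\zeta_i)-\vp(\zeta_j)\ge\sqrt{R_i^2-1}\;|\zeta_i-\zeta_j|.
\]
Put $v=(\zeta_i-\zeta_j)/|\zeta_i-\zeta_j|$. Then $\xi_i\cdot v>0$, and the component of $\xi_i$ orthogonal to $v$ has length at most $1$. By monotonicity, $\xi_j\cdot v\le\xi_i\cdot v\le R_i$. Hence $\xi_i\cdot\xi_j\le R_i^2+R_j$.

The Gram matrix $(A_{ij})$ of the unit vectors $\xi_i/R_i$ therefore satisfies $A_{ij}\le5^{i-j}+5^{-i}$ for $i<j$. Its positive entries, including the diagonal, sum to at most $2n$. Since $\sum A_{ij}\ge0$, we get $\sum|A_{ij}|\le4n$. The matrix has trace $n$ and rank at most $d$, so
\[
n^2/d\le\sum A_{ij}^2\le\sum|A_{ij}|\le4n.
\]
Thus $n\le4d$.
\end{proof}

Other dimension-dependent bounds for convex descent include the length bound of \cite{MP} and the analysis of the subgradient method in \cite{BCCP}, which counts pairwise obtuse vectors. We do not know the best constant in Theorem~\ref{thincl}.

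\begin{corollary}\label{cor}
Let $\vr\ge1$ and $L=1+\log\vr$, and let $\vt$ be measurable with $0\le\vt\le\vr$. Then \eqref{eq2}, with $\vt$ in place of $\theta$ and $\chi(0)=\chi_0$, has a unique solution. With $\xi\in\partial\vp(\chi)$ the corresponding selection,
\begin{equation}\label{bchi}
|\chi_t|+|\xi|\le CL,\qquad|f|\le CL^2,\qquad f-e_\chi(\vt,\chi)\chi_t\ge-K\vt^2,\quad K=CL^2,
\end{equation}
where $C$ is independent of $\vr$ and $T$. For two such solutions and $1\le p\le\infty$,
\begin{equation}\label{stab}
\|(\chi_1-\chi_2)(t)\|_p\le C_{\vr,T}\Big(\|(\chi_1-\chi_2)(0)\|_p+\int_0^t\|\vt_1-\vt_2\|_p\Big).
\end{equation}
\end{corollary}

\begin{proof}
The inclusion has the form \eqref{di} with
\[
\alpha=\frac{\mu(\vt)}{\beta+\vt},\qquad g=-\frac{\lambda'+b[\chi]+\vt\sigma'+e_\chi-\vt s_\chi}{\beta+\vt}.
\]
Here $1/\alpha\le C$. Also $|g|\le CL$, because $|e_\chi|\le c_1\bar c\,\vt$ and $|s_\chi|\le c_1s\le CL$. Theorem~\ref{thincl} bounds $\xi$, hence $\chi_t$ and $f=-(\lambda'+\beta\xi+b[\chi])\chi_t$. The inclusion also gives
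\[
f-e_\chi\chi_t=\mu(\vt)|\chi_t|^2+\vt(\sigma'+\xi-s_\chi)\chi_t,
\]
and completing the square yields the last estimate in \eqref{bchi}.

As in \cite[Prop.~3.4]{CKRS}, monotonicity and the bound on $\xi$ give, for two solutions of \eqref{di},
\[
|\zeta_1-\zeta_2|_t\le C|g_1-g_2|+CL\,|1/\alpha_1-1/\alpha_2|.
\]
Both $g$ and $1/\alpha$ are Lipschitz in $(\vt,\chi)$, and the nonlocal term contributes $C\|\chi_1-\chi_2\|_1$. Picard iteration gives existence, and Gronwall's lemma gives \eqref{stab}.
\end{proof}

In particular, on a bounded time interval $\chi$ takes its values in a compact subset of $\D$.

\section{Existence of solutions}\label{exi}

We use the following chain rule, which comes from Steklov averaging and convexity as in \cite[Lemma~1.5]{AL}. Let $E(x,t,y)$ be nondecreasing and Lipschitz in $y$, with $|E_t|\le C(1+|y|)$. Let $S$ be nondecreasing, Lipschitz and piecewise $C^1$, with $S(l)=0$. If $v\in L^2(0,T;V)$ and $E(v)_t\in L^2(0,T;V')$, then for Lipschitz $\zeta\ge0$,
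\begin{equation}\label{chain}
\langle E(v)_t,S(v)\zeta\rangle=\frac{d}{dt}\io\Phi\zeta-\io\Phi\zeta_t+\io\zeta\int_l^vE_t(y)S'(y)\,dy,\qquad\Phi=\int_l^vE_y\,S\,dy.
\end{equation}
The formula may be integrated from the initial time.

\subsection{Approximation}\label{appr}

Put $e(\theta,\chi)=\theta$ for $\theta<0$, and fix $\vr\ge1$. In the \emph{truncated problem}, $\theta$ is replaced by $\vt=\min\{\theta^+,\vr\}$ in \eqref{eq2} and in $k$.

Let $\tau=T/n$ and $\theta^0=\theta_0$. Given $\theta^{j-1}$, solve the inclusion on $((j-1)\tau,j\tau)$ with $\vt=\vt^{j-1}$, and put $\chi^j=\chi(j\tau)$. Then let $\theta^j\in V$ solve \eqref{weak} with conductivity $k(\vt^{j-1},\chi^j)$, with the time derivative replaced by
\[
\big(e(\theta^j,\chi^j)-e(\theta^{j-1},\chi^{j-1})\big)/\tau,
\]
and with $f,\theta_\Gamma$ replaced by their means over the time step. This is the Euler equation of a convex coercive functional, so $\theta^j$ exists.

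The bounds \eqref{bchi} are uniform in $n$. The function $\int_0^yc_V(v,\chi)v\,dv$ is at least $cy^2-C$, and its $\chi$-gradient is $O(y^2)$. Testing by $\theta^j$ and using Gronwall's lemma thus bounds the piecewise constant interpolants $\theta_n$ in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$.

Next, sum the equations from $j+1$ to $j+i$, test by $\theta^{j+i}-\theta^j$, and sum over $j\ge1$. This gives
\[
\tau\sum_j\io\big(e(\theta^{j+i},\chi^j)-e(\theta^j,\chi^j)\big)(\theta^{j+i}-\theta^j)\le Ci\tau.
\]
For $\chi$ in a compact set and every $\e>0$, we have $|y-y'|^2\le\e+C_\e(e(y,\chi)-e(y',\chi))(y-y')$. By the Riesz--Kolmogorov theorem, a subsequence of $\theta_n$ converges in $L^2(Q_T)$.

By \eqref{stab}, $\chi_n$ converges in $C([0,T];L^2)$. So does $\vp(\chi_n)$, since $\vp$ is Lipschitz on $\D_{CL}$. Hence $f_n\to f$ weakly star, and the limit solves the truncated problem. Where $\theta<0$ we have $\vt=0$, so $f\ge0$ by \eqref{bchi}. Testing by $-\theta^-$ gives $\theta\ge0$.

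\subsection{A priori estimates}\label{apri}

Let $B_r(x)$ denote the ball of the inner (path) metric $d_\Omega$ of $\Omega$. For bounded $r$ these balls have measure comparable to $r^N$ and support the Poincar\'e and Sobolev inequalities with scale-invariant constants; see \cite{HK}. For $z=(x,t)$ put
\[
P_r(z)=B_r(x)\times(t-r^2,t),\qquad|v|_{p,P}=\Big(\frac1{|P|}\int_P|v|^p\Big)^{1/p}.
\]
For $w=(\theta-l)^\pm$, test \eqref{weak} by $\pm w\zeta^2$ with $0\le\zeta\le1$. Use \eqref{chain}, and estimate the boundary term by the trace inequality in $W^{1,1}(\Omega)$. This gives, for a.e.\ $t_1<t_2$,
\begin{multline}\label{E}
\io w^2\zeta^2(t_2)+\int_{t_1}^{t_2}\!\!\io|\nabla w|^2\zeta^2\\
\le\Lambda\io w^2\zeta^2(t_1)+\Lambda\int_{t_1}^{t_2}\!\!\int_{\{w>0\}}(w^2+F^2)\big(|\nabla\zeta|^2+\zeta|\zeta_t|+r^{-2}\zeta^2\big)
\end{multline}
in each of the following situations.
\begin{itemize}
\item[(I)] $\theta$ solves the truncated problem, $l\ge L\ge2$, $r=L^{-1/2}$ and $F=l$. Here $\Lambda$ is independent of $\vr$ and $T$.
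\item[(II)] $\theta$ is a solution on $(0,T)$, $l$ lies in a compact subset of $(0,\infty)$, and $F=r\le1$. Here $\Lambda$ depends on that subset and on the bounds for the solution.
\end{itemize}
Indeed, in both cases $\Phi$ is comparable to $w^2$, since $c_V$ is bounded below on $[l/2,\infty)$. In case (I), the source and the last term of \eqref{chain} have density at most $CL(l+w)w\zeta^2$, and the adverse part of the boundary flux is at most $Cl$. In case (II), all these coefficients are bounded.

The next lemma is De Giorgi's method; compare \cite[Ch.~II, \S\S6--7]{LSU}. We prove (b) because of the factor $\Lambda$ in front of the initial term in \eqref{E}.

\begin{lemma}\label{DG}
{\rm(a)} Let \eqref{E} hold in $P_r$ for $w=(v-l)^+$ and all $l\in[l_0,l_0+H]$, with $F\le2H$. If $|(v-l_0)^+|_{2,P_r}\le\e_0H$, where $\e_0=\e_0(\Lambda,\Omega)>0$, then $v\le l_0+H$ in $P_{r/2}$.

{\rm(b)} For $\omega>0$ there is $\eta=\eta(\omega,\Lambda,\Omega)\in(0,1)$ with the following property. In $B_{5r}(x_0)\times(t_0-r^2,t_0+4r^2)$, let $v\ge0$ satisfy \eqref{E} for $w=(v-l)^-$ and all $l\in[\eta H,H]$, with $F\le l$. If $v\ge H$ on a fraction $\omega$ of $P_r(x_0,t_0)$, then $v\ge\eta H$ in $B_{2r}(x_0)\times(t_0+r^2,t_0+4r^2)$.
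\end{lemma}

\begin{proof}
Part (a) is the classical iteration, which uses only cutoffs with $\zeta(t_1)=0$. For (b) we combine two facts.

First, let $J$ be a set of times of measure at least $cr^2$, at each of which $v\ge l$ on a fraction $c$ of $B_{4r}$. By \eqref{E}, the space-time integral of $|\nabla(v-l')^-|^2$ over $B_{4r}\times J$ is at most $Cl'^2r^N$. Apply De Giorgi's isoperimetric inequality between the levels $2^{-j}l$ and $2^{-j-1}l$, integrate over $J$, square, and sum over $j<n$. This yields
\begin{equation}\label{shr}
|\{v<2^{-n}l\}\cap(B_{4r}\times J)|\le Cn^{-1/2}r^{N+2}.
\end{equation}

Second, suppose that $v(t_1)<l$ on at most a fraction $\delta$ of $B_{4r}$. By \eqref{E} with $\zeta=\zeta(x)$, for $t_1<t<t_1+\delta r^2$ we have $v(t)<l/2$ on at most a fraction $C\delta$ of $B_{3r}$. Fix $\delta$ with $C\delta\le1/2$.

The assumption provides a first set $J\subset(t_0-r^2,t_0)$. By \eqref{shr} it contains a time $t_1$ to which the second fact applies, at a lower level. Take the second half of $(t_1,t_1+\delta r^2)$ as the new $J$, and repeat. After $O(1/\delta)$ steps, $v(t)\ge cH$ on half of $B_{3r}$ for a.e.\ $t\in(t_0,t_0+4r^2)$. Now use \eqref{shr} once more, and apply (a) to $-v$.
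\end{proof}

\subsection{Upper bound on $\theta$}

Let $\theta$ solve the truncated problem, with $\vr$ large and $r=L^{-1/2}$. Extend $\theta$ by zero for $t<0$. Since $L\ge\sup\theta_0$, case (I) and Lemma~\ref{DG}(a) give
\begin{equation}\label{locb}
\sup_{P_{r/2}}\theta\le C\big(L+|\theta|_{2,P_r}\big).
\end{equation}
In particular, $\Theta=\sup_{Q_T}\theta$ is finite. We assume $\Theta\ge\vr$ and derive a contradiction.

Let $M(t)=\io e(\theta,\chi)(t)$ attain its maximum over $[0,T]$ at $t_1$. Since $\io\theta^2\le C\Theta(1+M)$, estimate \eqref{locb} implies
\begin{equation}\label{mass}
M(t_1)\ge c\,\Theta r^N\ge c\,\vr L^{-N/2}.
\end{equation}
On the other hand, \eqref{weak} with $z=1$ gives
\begin{equation}\label{dM}
M'\le CL^2-\ib\gamma\theta.
\end{equation}
Thus $M\le C(1+TL^2)$, which contradicts \eqref{mass} for $\vr\ge\vr_0(T)$. It remains to choose $\vr_0$ independently of $T$ in the two cases of Theorem~\ref{thexi}.

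\paragraph{The case $\gamma\equiv0$, $\inf\vp>-\infty$.} The energy
\[
M+\io(\lambda(\chi)+\beta\vp(\chi))+\io\io\kappa(x,y)\,G(\chi(x)-\chi(y))\,dy\,dx
\]
is conserved. Hence $M\le C$, which contradicts \eqref{mass}.

\paragraph{The case $\gamma\not\equiv0$.} By \eqref{mass} and \eqref{dM}, we have $t_1\ge2$ and $M\ge M(t_1)/2$ on $(t_1-1,t_1)$. Let $\Theta(t)$ be the supremum of $\theta$ over $\Omega\times(t-r^2/4,t)$. Then $c\,\Theta r^N\le\Theta(t)\le\Theta$ for $t\in(t_1-\frac34,t_1)$.

There is $t_0\in(t_1-\frac34,t_1-\frac12]$ such that $\theta\le2\Theta(t_0)$ in $\Omega\times(t_0-r^2,t_0)$. Otherwise, moving backwards from $t_1-\frac12$ in steps shorter than $r^2$, we could double $\Theta(t)$ at least $cr^{-2}$ times, which is impossible for small $r$.

Apply \eqref{locb} to a cylinder $P_{r/2}(x_0,t_0)$ on which the supremum of $\theta$ is $\Theta(t_0)$. It follows that $\theta\ge c\,\Theta(t_0)$ on a fixed fraction of $P_r(x_0,t_0)$. We now apply Lemma~\ref{DG}(b) repeatedly. Each application enlarges the ball by $r$, advances time by $4r^2$, and loses a fixed factor. After $O(1/r)$ applications we obtain
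\[
\theta\ge\vr\exp(-C\sqrt L)\quad\text{in }\Omega\times J,
\]
where $J\subset(t_1-1,t_1)$ is an interval of length $3r^2$. All levels used exceed $L$, because $\vr=\exp(L-1)$. By \eqref{dM},
\[
M(t_1)-M(t_1-1)\le CL^2-3r^2\vr\exp(-C\sqrt L)\ib\gamma<0
\]
for large $\vr$. This contradicts the choice of $t_1$.

\subsection{Conclusion of the existence proof}

For $\vr\ge\vr_0$ we have shown that $\theta<\vr$, so the truncation is inactive. Conversely, any solution solves the truncated problem with $\vr=\max\{\vr_0,\sup\theta\}$, and therefore satisfies $\theta<\vr_0$. The bounds on $\chi$ follow from \eqref{bchi}. The state at time $T$ again satisfies Hypothesis~\ref{H}(vi), so the solution can be continued to all times.

Finally, test \eqref{weak} by $1/(\theta+\e)$. The primitive $\int_0^\theta c_V(v,\chi)(v+\e)^{-1}dv$ and its $\chi$-gradient are bounded by $Cs(\theta,\chi)$. With \eqref{bchi} this gives
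\[
\int_0^T\!\!\io|\nabla\log(\theta+\e)|^2+\int_0^T\!\!\ib\frac{\gamma\theta_\Gamma}{\theta+\e}\le C_T.
\]
Let $\gamma\not\equiv0$ and $\theta_\Gamma>0$. By monotone convergence, for a.e.\ $t$ the trace of $\theta(t)$ is positive on $\{\gamma>0\}$, and $\nabla\log(\theta(t)+\e)$ is bounded in $L^2$ as $\e\to0$. Poincar\'e's inequality then gives $\log\theta(t)\in L^2(\Omega)$. Theorem~\ref{thexi} is proved.\qed

\section{Uniqueness}\label{uni}

For $z\in V$ we write
\[
\langle A_av,z\rangle=\io a\nabla v\cdot\nabla z+\ib\gamma vz,\qquad\langle\dive\bF,z\rangle=-\io\bF\cdot\nabla z,
\]
and we put $\delta_\tau v(t)=v(t)-v(t-\tau)$. An equation holds \emph{inside} $P_r$ if it holds weakly in each $P_{r'}$, $r'<r$, with test functions that need not vanish on $\partial\Omega$.

\subsection{A linear equation}

Let $m=m(x)$ and $a=a(x,t)$ be measurable on $\Omega\times\R$ with values in $[1/\Lambda,\Lambda]$, and let $0\le\gamma\le\Lambda$. If $mw_t+A_aw=0$ inside $P_r$, then $\pm w$ satisfy \eqref{E} with $F=0$ for the truncations $(\pm w-l)^+$, $l\ge0$. Lemma~\ref{DG}(a) and the usual interpolation give
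\begin{equation}\label{sup}
\sup_{P_{r/2}}|w|\le C|w|_{1,P_r}.
\end{equation}

\begin{lemma}\label{lin}
There is $p=p(\Lambda,\Omega)\in(2,\infty)$ with the following property. Let $P=P_r(z_0)$, $r\le1$, $\nu>1/2$ and $0<\alpha\le1$. Let $Z$ be a vector field vanishing outside $P$, and assume that
\begin{align}
\|\delta_\tau a\|_{L^p(\Omega\times\R)}&\le\Lambda'r^{(N+2)/p}(\tau/r^2)^\nu&&(0<\tau<r^2),\label{ta}\\
\rho\,|Z|_{2,P_\rho(z)}&\le K_Z(\rho/r)^\alpha&&(z\in P,\ \rho\le2r).\label{mor}
\end{align}
Let $h,g$ be bounded, and let $v$, with $v,\nabla v\in L^2(P)$, solve
\[
(mv+h)_t+A_av=\dive(gZ)\quad\text{inside }P.
\]
Then $v=v'+w$, where $mw_t+A_aw=0$ inside $P$ and
\[
|v'|_{p,P}\le C\big(|h|_{p,P}+K_Z|g|_{p,P}\big),\qquad C=C(\Lambda,\Lambda',\nu,\alpha,\Omega).
\]
If $h=0$, then also $\sup_P|v'|\le CK_Z\sup_P|g|$. The same holds for sums of terms $\dive(gZ)$.
\end{lemma}

\begin{proof}
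Rescale to $r=1$ and $t_0=0$. The rescaled domains have uniformly bounded extension and trace operators. In this proof, norms are taken over $\Omega\times\R$, and $h,g$ are extended by zero outside $P$.

\emph{Step 1: higher integrability.} We follow \cite{ABES}. Let $X_q$ be the space of $v$ with $v,\nabla v,D_t^{1/2}v\in L^q$. These spaces are retracts of parabolic Bessel potential spaces, so they form a complex interpolation scale. The operator $\cL=m(\partial_t+1)+A_a$ is bounded from $X_q$ to $X_{q'}^*$.

For $q=2$ it is invertible. Indeed, as $m$ is independent of $t$, testing by $v+\e\mathcal Hv$ gives coercivity, where $\mathcal H$ is the suitably signed Hilbert transform in time \cite{Ka}. By \v Sne\u\i berg's theorem \cite{Sn}, an operator that is bounded along such scales and invertible at an interior point remains invertible nearby. The inverses are consistent, and the neighbourhood and the bounds depend only on the norms involved.

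Fix $q>2$ so close to $2$ that $q$ and $q'$ lie in this neighbourhood and $X_{q'}\subset L^2$. Define $p$ by $1/p=1/2-1/q$. Then
\begin{equation}\label{mey}
\|\nabla(\cL^*)^{-1}\psi\|_{L^q}\le C\|\psi\|_{L^2},\qquad\|\cL^{-1}\dive\bF\|_{L^2}\le C\|\bF\|_{L^{q'}}.
\end{equation}
This step does not use \eqref{ta}.

\emph{Step 2: the term $h$ in $L^2$.} The use of fractional time regularity is in the spirit of \cite{DZ}. Let $\cL^*\phi=\psi\in L^2$. Then $\cL^*\delta_\tau\phi=\delta_\tau\psi+\dive(\delta_\tau a\,\nabla\phi(\cdot-\tau))$. Invertibility on $X_2$, together with \eqref{ta} and \eqref{mey}, gives
\[
\|D_t^{1/2}\delta_\tau\phi\|_{L^2}\le C\|(1+|D_t|)^{-1/2}\delta_\tau\psi\|_{L^2}+C\tau^\nu\|\psi\|_{L^2}.
\]
Square this and integrate over $(0,1)$ against $d\tau/\tau^2$. The integral $\int_0^1|\exp(i\omega\tau)-1|^2\tau^{-2}d\tau$ is at most $C|\omega|$, and it is at least $c|\omega|$ for $|\omega|\ge1$. Since $\nu>1/2$, Plancherel's theorem gives $\|\phi_t\|_{L^2}\le C\|\psi\|_{L^2}$. By duality, $\cT=\cL^{-1}(\partial_t+1)$ is bounded on $L^2$.

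\emph{Step 3: the term $h$ in $L^p$.} We use Shen's criterion \cite{Sh} in the form of \cite[Thm.~3.14 and \S5]{AM}. Let $\cT$ be linear and bounded on $L^2$ of a doubling metric measure space. Suppose that $\sup_{\mathbb B}|\cT h|\le C|\cT h|_{2,2\mathbb B}$ whenever $\mathbb B$ is a ball and $h$ vanishes on $4\mathbb B$. Then $\cT$ is bounded on $L^p$ for $2<p<\infty$, with norm controlled by these constants.

We equip $\Omega\times\R$ with the parabolic metric. If $h$ vanishes on $4\mathbb B$, mollification in time shows that $\cT h$ is an $L^2$ limit of solutions of $\cL w=0$ in $3\mathbb B$. The required bound is then \eqref{sup}, as the zero order term has the good sign. For radii exceeding the diameter of $\Omega$ we use in addition that $\io mw^2$ is nonincreasing. So $v_1=-\exp(t)\,\cT(\exp(-t)h)$ satisfies $|v_1|_{p,P}\le C|h|_{p,P}$.

\emph{Step 4: the term $gZ$.} For $\bF\in L^2$, let $v_\bF$ solve $mv_t+A_av=\dive\bF$ and vanish before the support of $\bF$. If $\bF$ is supported in $P_\rho(z)$, $\rho\le2$, then \eqref{mey} at scale $\rho$ gives
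\[
|v_\bF|_{2,P_\rho(z)}\le C\rho\,|\bF|_{q',P_\rho(z)}.
\]
Let $v_2=v_{gZ}$, $z\in P$ and $\rho_j=2^{1-j}$. Split the part of $gZ$ that precedes $z$ in time into pieces supported in $P_{\rho_j}(z)\setminus P_{\rho_{j+1}}(z)$ for $0\le j<J$, and in $P_{\rho_J}(z)$. Estimate the mean of $|v_2|$ over $P_{\rho_J}(z)$, using \eqref{sup} for the pieces with $j\le J-2$, and let $J\to\infty$. Since $1/q'=1/p+1/2$, we obtain for a.e.\ $z\in P$
\[
|v_2(z)|\le C\sum_j\rho_j\,|gZ|_{q',P_{\rho_j}(z)}\le CK_Z\sum_j\rho_j^\alpha\,|g|_{p,P_{\rho_j}(z)}.
\]
This gives the $L^\infty$ bound and, by Minkowski's inequality and Fubini's theorem, the $L^p$ bound.

\emph{Step 5.} Put $v'=v_1+v_2$. A backward time mollification of $v$ solves the same equation in $P_{r'}$, with $h$ mollified and with $gZ$ replaced by a field that tends to $gZ$ in $L^2$. Subtracting the energy solution with these data leaves a solution of the homogeneous equation. By Caccioppoli's inequality, the $L^2$ limit $w=v-v'$ is such a solution too.
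\end{proof}

\subsection{Regularity of $\theta$}

Let $(\theta,\chi)$ be a solution on $(0,T)$, $T\le1$, with $\inf\theta>0$. Constants may now depend on its upper and lower bounds. We fix $\Lambda$ so that $c_V$ and $k$ lie in $[1/\Lambda,\Lambda]$ on the range of these bounds and $\gamma\le\Lambda$, and we take $p$ from Lemma~\ref{lin}.

Apply case (II) and Lemma~\ref{DG}(b) to $\theta-\inf_{P_{5r}}\theta$ or to $\sup_{P_{5r}}\theta-\theta$. This gives $\osc_{P_r}\theta\le(1-\eta/2)\osc_{P_{5r}}\theta+Cr$. Iterating and then using \eqref{E}, we find $\alpha\in(0,1)$ such that
\begin{equation}\label{hol}
\osc_{P_r(z)}\theta+r|\nabla\theta|_{2,P_r(z)}\le C(r/\sqrt t)^\alpha\qquad\text{for }z=(x,t),\ r\le\sqrt t/2.
\end{equation}
The regularity in time is much better than this.

\begin{lemma}\label{treg}
Let $\nu=\frac12+\frac1{2p}$. For $R\le\sqrt t/4$ and $0<\tau\le R^2$, we have $|\delta_\tau\theta|_{p,P_R(z)}\le C(\tau/R^2)^\nu$.
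\end{lemma}

\begin{proof}
Let $\theta^r(y)$ be the mean of $\theta(y,\cdot)$ over $(t-r^2,t)$. Put $\Xi(r)=|\theta-\theta^r|_{p,P_r(z)}$ and $d_x=\operatorname{dist}(x,\partial\Omega)$. We write $o(1)$ for quantities that tend to zero uniformly as $r/\sqrt t\to0$. In $P_r(z)$ freeze the coefficients by setting
\begin{gather*}
m=c_V(\theta^r,\chi(t)),\qquad a=k(\theta^r,\chi(t)),\qquad g=k(\theta,\chi)-a,\\
h=e(\theta,\chi)-e(\theta^r,\chi(t))-m(\theta-\theta^r)+\int_\cdot^tf.
\end{gather*}
Then $m$ and $a$ are independent of time; we extend them by $1$ outside $B_r(x)$. By \eqref{hol} and the continuity of $c_V$,
\[
|h|\le o(1)|\theta-\theta^r|+Cr^2,\qquad|g|\le C(|\theta-\theta^r|+r^2).
\]

We use Lemma~\ref{lin} with $\gamma=0$, and treat the bounded boundary flux as a source. By the $W^{1,1}$ trace inequality and the Hahn--Banach theorem, this source equals $\dive\bF_0+f_0$ with bounded $\bF_0,f_0$, and $f_0$ can be included in $f$. The source is absent if $r<d_x$. The field $\nabla\theta$ satisfies \eqref{mor} with $K_Z=o(1)$, and $\bF_0$ satisfies it with $K_Z=Cr$. Hence $\theta=v'+w$ with
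\[
|v'|_{p,P_r}\le o(1)\,\Xi(r)+Cr^2+Cr\,1_{\{r\ge d_x\}}.
\]

The equation for $w$ is autonomous, so $\delta_\tau w$ and $\delta_\tau w_t$ also solve it. We use \eqref{sup} and the local $L^2$ bound for the time derivative of a solution, obtained by testing with $\zeta^2$ times this derivative. For $\tau\le r^2/4$ they give
\[
\sup_{P_{r/4}}\big(|\delta_\tau w|+r^2|\delta_\tau w_t|\big)\le C|\delta_\tau w|_{1,P_{r/2}}\le C|w-\theta^r|_{1,P_r}.
\]
Since $\tau w_t=\delta_\tau w+\int_0^\tau\delta_{\tau'}w_t\,d\tau'$, the same bound holds for $r^2|w_t|$. Therefore, for $\eta\le1/4$,
\[
\Xi(\eta r)\le\big(C\eta^2+C_\eta o(1)\big)\Xi(r)+C_\eta\phi(r),\qquad\phi(r)=r^{3/2}(r+d_x)^{-1/2}.
\]
Choose $\eta$, and then the upper bound on $r/\sqrt t$, so that the first factor is at most $\eta^{7/4}$. Since $\phi(\eta r)\ge\eta^{3/2}\phi(r)$, iteration gives
\[
\Xi(r)\le C(r/\sqrt t)^{3/2}+C\phi(r)\qquad(r\le\sqrt t/2).
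\]

Now take $r^2=2\tau$. On the upper half of a cylinder of radius $r$, the $L^p$ mean of $\delta_\tau\theta$ is at most $C\Xi(r)$. Cover $P_R(z)$ by such halves with bounded overlap. We have $|\{y\in B_R:d_y<\rho\}|\le C\rho R^{N-1}$ and $p>2$, so the mean of $(r+d_y)^{-p/2}$ over $B_R$ is at most $Cr^{1-p/2}/R$. Thus
\[
|\delta_\tau\theta|_{p,P_R}^p\le C(r/R)^{3p/2}+Cr^{p+1}/R\le C(r/R)^{p+1}.\qedhere
\]
\end{proof}

\subsection{The difference of two solutions}\label{diff}

Let $(\theta_i,\chi_i)$, $i=1,2$, be solutions on $(0,T)$, $T\le1$, with the same data and $\inf\theta_i>0$. We show that they coincide for small $t$; throughout, $t<T/2$. Put $u=\theta_1-\theta_2$, $\hat\chi=\chi_1-\chi_2$, $a=k(\theta_1,\chi_1)$ and $Z=\nabla\theta_2$. Then
\begin{equation}\label{dif}
(c^*u+h)_t+A_au=\dive\big((k^*u+g)Z\big).
\end{equation}
Here $c^*$ and $k^*$ are the means of $c_V(\cdot,\chi_1)$ and $k_\theta(\cdot,\chi_1)$ between $\theta_2$ and $\theta_1$ (with $k^*=0$ where $u=0$). Further, $g=k(\theta_2,\chi_1)-k(\theta_2,\chi_2)$ and
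\begin{multline*}
h=e(\theta_2,\chi_1)-e(\theta_2,\chi_2)+(\lambda+\beta\vp)(\chi_1)-(\lambda+\beta\vp)(\chi_2)+b[\chi_1]\hat\chi\\
+\int_0^t\big((b[\chi_1]-b[\chi_2])(\chi_2)_t-b[\chi_1]_t\,\hat\chi\big).
\end{multline*}
The derivative $\hat\chi_t$ does not occur in $h$ or $g$. Since $b[\chi_1]_t$ is bounded and $\vp$ is Lipschitz on $\D_C$, estimate \eqref{stab} gives
\begin{equation}\label{hg}
\|h(t)\|_p+\|g(t)\|_p\le C\int_0^t\|u\|_p.
\end{equation}

We first study a regularized linear problem. Let $c_n(x,t)$ be the mean of $c^*(x,\cdot)$ over $((1-1/n)t,t)$, and let $k_n=k^*1_{\{|Z|\le n\}}$. In Steps 1--3, $h,g$ denote arbitrary bounded data vanishing near $t=0$, with $h_t$ and $gZ$ bounded, and $D=|h|+|g|$. The problem
\begin{equation}\label{reg}
(c_nv+h)_t+A_av=\dive\big((k_nv+g)Z\big),\qquad v=0\text{ near }t=0,
\end{equation}
has bounded coefficients, and $c_n$ is locally Lipschitz in $t>0$. So it has a unique energy solution, which is bounded. The constants below are independent of $n$. We write
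\[
[v]_t=\Big(\frac2t\int_{t/2}^t\|v\|_p^p\Big)^{1/p}.
\]

\paragraph{Step 1: a local estimate.} There is $\e>0$ such that, for $z=(x,t)$ and $r=\e\sqrt t$,
\begin{equation}\label{loc}
|v|_{p,P_{r/2}(z)}\le C\big(|v|_{1,P_r(z)}+|D|_{p,P_r(z)}\big).
\end{equation}
To see this, let $P_\rho(z')\subset P_r(z)$ with $z'=(x',t')$ and $\rho\le r$. Apply Lemma~\ref{lin} there with $m=c_n(\cdot,t')$ and with the data $h+(c_n-m)v$ and $g+k_nv$. Replace $a$ by $\zeta a+1-\zeta$, where the cutoff $\zeta$ equals $1$ on $P_\rho(z')$ and is supported in $P_{2\rho}(x',t'+\rho^2)$. Then \eqref{ta} follows from Lemma~\ref{treg} and the boundedness of $(\chi_1)_t$. By \eqref{hol}, both $c_n-m$ and $K_Z$ are $o(1)$ as $\e\to0$. Together with \eqref{sup}, this gives
\begin{equation}\label{loc0}
|v|_{p,P_{\rho/2}(z')}\le o(1)|v|_{p,P_\rho(z')}+C|v|_{1,P_\rho(z')}+C|D|_{p,P_\rho(z')}.
\end{equation}

We absorb the first term as in \cite{Si}. Let $Y<\infty$ be the supremum of $\rho^{N+2}|v|_{p,P_{\rho/2}(z')}$ over all these cylinders. Cover $P_{\rho/2}(z')$ by boundedly many $P_{\rho/8}(z_i)$ with $P_{\rho/2}(z_i)\subset P_\rho(z')$, and apply \eqref{loc0} in $P_{\rho/4}(z_i)$. We obtain
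\[
Y\le o(1)Y+Cr^{N+2}\big(|v|_{1,P_r}+|D|_{p,P_r}\big),
\]
and \eqref{loc} follows.

\paragraph{Step 2: weighted and $L^1$ bounds.} Fix $t_1$, and let $W(x)>0$ be a weight such that $\log W$ is Lipschitz for $d_\Omega$ with constant $t_1^{-1/2}$. For $t\le t_1$, multiply \eqref{loc} by $W(x)$ and take the $L^p$ norm in $x$. This yields
\[
\int_{t-r^2/4}^t\|Wv\|_p^p\le Cr^2\Big(\frac1{r^2}\int_{t-r^2}^t\|Wv\|_p\Big)^p+C\int_{t-r^2}^t\|WD\|_p^p.
\]
By H\"older's inequality, the part of the first integral on the right over $(t-\delta r^2,t)$ can be absorbed for a small fixed $\delta$. Hence $y(t)=\int_0^t\|Wv\|_p^p$ satisfies
\[
y(t)\le Cy\big((1-\delta\e^2)t\big)+C\int_0^t\|WD\|_p^p.
\]
Suppose that $D$ is supported in the time interval $(\tau,4\tau)$, and write $\langle D\rangle^p=\tau^{-1}\int_0^{t_1}\|D\|_p^p$. Then $y(\tau)=0$, and iteration gives an exponent $M\ge1$ such that
\begin{equation}\label{pol}
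[Wv]_t\le C(t/\tau)^M\langle WD\rangle\qquad(\tau\le t\le t_1).
\end{equation}

Next, consider a time interval on which $D=0$, and allow an additional bounded source $f^\sharp$ in \eqref{reg}. Test by $S_\delta(v)$, where $S_\delta(y)$ is $y/\delta$ truncated at $\pm1$, and let $\delta\to0$. The adverse part of the drift term is at most $C_n\int_{\{0<|v|<\delta\}}|\nabla v|$, and the last term of \eqref{chain} is $O(\delta)$. Therefore
\begin{equation}\label{L1}
\frac d{dt}\io c_n|v|\le\|f^\sharp\|_1.
\end{equation}
If $D$ and $f^\sharp$ vanish on $(t/4,t)$, then \eqref{loc} also gives
\begin{equation}\label{smo}
[v]_t\le Ct^{-N/(2p')}\sup_{(t/4,t)}\|v\|_1.
\end{equation}

\paragraph{Step 3: reduction of the exponent.} We claim that, for $D$ supported in $(\tau,4\tau)$ and $t=t_1\ge\tau$,
\begin{equation}\label{half}
[v]_t\le C(t/\tau)^{1/2}\langle D\rangle.
\end{equation}
By \eqref{pol} we may assume $t>32\tau$. Put $R=\sqrt t$, and choose a maximal $R$-separated set $\{x_i\}$ in $\Omega$. Partition $\Omega$ into sets $\Omega_i\subset B_R(x_i)$. Let $v_i$ be the solution with the data restricted to $\Omega_i$, and put $D_i=D1_{\Omega_i}$ and $W_i=\exp(d_\Omega(\cdot,x_i)/R)$.

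For $t'\ge8\tau$, estimates \eqref{L1} and \eqref{pol} give
\[
\|v_i(t')\|_1\le\frac C\tau\int_{4\tau}^{8\tau}\|v_i\|_1\le C\|W_i^{-1}\|_{p'}[W_iv_i]_{8\tau}\le CR^{N/p'}\langle D_i\rangle.
\]
Hence $[v_i]_t\le C\langle D_i\rangle$ by \eqref{smo}. With $\eta=1/(2M)$, H\"older's inequality and \eqref{pol} yield
\[
[W_i^\eta v_i]_t\le[v_i]_t^{1-\eta}[W_iv_i]_t^\eta\le C(t/\tau)^{1/2}\langle D_i\rangle.
\]
Since $\sum_iW_i^{-\eta p'}\le C$, we have $|v|^p\le C\sum_i|W_i^\eta v_i|^p$. Summing over $i$ proves \eqref{half}.

For general data, a smooth dyadic partition of unity in time now gives
\begin{equation}\label{dy}
[v]_t\le C\sum_{j\ge0}2^{j/2}[D]_{2^{-j}t}.
\end{equation}

\paragraph{Step 4: return to $u$.} Let $h,g$ again be as in \eqref{dif}, and fix $t$ and $\tau<t/16$. Let $0\le\psi\le1$ be a smooth function of time that vanishes on $(0,\tau)$, equals $1$ after $2\tau$, and has $|\psi'|\le C/\tau$. Then $U=\psi u$ solves \eqref{dif} with data $\psi h,\psi g$ and the additional source $f^\sharp=\psi'(c^*u+h)$.

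This source tends to zero in $L^1(Q_T)$ as $\tau\to0$. Indeed, $X=c^*u+h$ satisfies $X(0)=0$ and $X_t\in L^2(0,T;V')$, so
\[
\frac1\tau\int_0^\tau\!\!\io Xu\le\|X_t\|_{L^2(0,\tau;V')}\|u\|_{L^2(0,\tau;V)}\to0.
\]
Since $h=O(t)$ and $c^*\ge1/\Lambda$, the mean of $\|u\|_2^2$ over $(0,\tau)$ tends to zero.

Denote mollification in time by a superscript $\delta$. Then $U^\delta$ solves \eqref{reg} with the admissible data
\[
h_{n,\delta}=(c^*U+\psi h)^\delta-c_nU^\delta,\qquad g_{n,\delta}=\big(\psi g+(k^*-k_n)U\big)1_{\{|Z|\le1/\delta\}}
\]
and the additional sources $(f^\sharp)^\delta$ and $\dive\bF_\delta$. For fixed $n$, $\bF_\delta\to0$ in $L^2$ as $\delta\to0$.

Split $U^\delta$ into three parts by linearity. The first is estimated by \eqref{dy}, and the second by \eqref{L1} and \eqref{smo}. The third tends to zero in $L^2$ by the energy estimate. Let $\delta\to0$, using Fatou's lemma, and then $n\to\infty$, using dominated convergence; only finitely many terms of \eqref{dy} are nonzero. We obtain
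\[
[u]_t\le C\sum_{j\ge0}2^{j/2}\big[|h|+|g|\big]_{2^{-j}t}+C_t\|f^\sharp\|_{L^1(Q_T)}.
\]
The last term disappears as $\tau\to0$.

Put $\mathcal N(t)=\sup_{t'\le t}[u]_{t'}$, which is finite. By \eqref{hg}, the $j$-th term of the sum is at most $C2^{-j/2}t\,\mathcal N(t)$. Hence $\mathcal N(t)\le Ct\,\mathcal N(t)$. So $u=0$ for small $t$, and then $\hat\chi=0$ by \eqref{stab}.

\subsection{Lower bounds on $\theta$}\label{low}

Let $(\theta,\chi)$ be any solution on $(0,T)$, with $\theta_0\ge\theta_*>0$.

\paragraph{Short times.} Extend $\theta$ by $\theta_*$ for $t<0$, and fix $r\le\min\{1,\theta_*\}$. Case (II) applies to $(\theta-l)^-$ for $l\in[\theta_*/2,\theta_*]$. Moreover, $|(\theta-\theta_*)^-|_{2,P_r(x,t)}\le\theta_*\sqrt t/r$. By Lemma~\ref{DG}(a), $\theta\ge\theta_*/2$ for small $t$.

\paragraph{Comparison.} Let $K$ be as in \eqref{bchi}. Let $w\in L^2(0,T;V)$ satisfy $\inf w>0$, $w_t\in L^\infty(Q_T)$, $w(0)\le\theta_0$ and
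\begin{equation}\label{sub}
\io\big(c_V(w,\chi)w_t+Kw^2\big)z+\io k(w,\chi)\nabla w\cdot\nabla z+\ib\gamma(w-\theta_\Gamma)z\le0\qquad\forall z\in V,\ z\ge0.
\end{equation}
We claim that $w\le\theta$. Put $E=e(w,\chi)-e(\theta,\chi)$. Subtract \eqref{weak} from \eqref{sub} and test by $S_\delta(w-\theta)^+$. Where $w>\theta$, by \eqref{bchi} the source in the resulting inequality for $E_t$ is at most
\[
(e_\chi(w,\chi)-e_\chi(\theta,\chi))\chi_t-K(w^2-\theta^2)\le CE.
\]
The difference of the conductivities contributes at most $C\int_{\{0<w-\theta<\delta\}}|\nabla w||\nabla(w-\theta)|$, which tends to zero with $\delta$. So does the last term of \eqref{chain}, applied to $y\mapsto e(w,\chi)-e(w-y,\chi)$, because $c_V$ is continuous. Hence $\frac d{dt}\io E^+\le C\io E^+$, and the claim follows.

\paragraph{Hypothesis~\ref{HU}(b).} The function $\tilde c$ is nondecreasing, and the divergence condition makes it positive on $(0,\infty)$. Define $w(t)>0$ by $\int_{w(t)}^{\theta_*}\tilde c(v)v^{-2}dv=Kt$. Then $\tilde c(w)w_t=-Kw^2$, so \eqref{sub} holds and $\theta\ge w(T)>0$. This is the comparison function of \cite{CKRS}.

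\paragraph{Hypothesis~\ref{HU}(a).} For measurable $a(x)\in[k_0,k_1]$, the operator $A_a$ is now coercive on $V$. Put $\|\bF\|_*=\sup_{x,\,r\le1}r^{1-\alpha}|\bF|_{2,B_r(x)}$. For some $\alpha>0$, uniformly in $a$, the function $U_a=A_a^{-1}1$ satisfies
\begin{equation}\label{ell}
0\le U_a\le C_*,\qquad\|\nabla U_a\|_*\le C,\qquad\text{and}\qquad\|A_a^{-1}\dive\bF\|_\infty\le C\|\bF\|_*.
\end{equation}
These are the stationary cases of Lemma~\ref{DG}(a), of \eqref{hol}, and of Lemma~\ref{lin} with \eqref{sup}, each combined with the energy estimate. Since $A_{a_1}(U_{a_1}-U_{a_2})=\dive((a_1-a_2)\nabla U_{a_2})$, they imply
\[
\|U_{a_1}-U_{a_2}\|_\infty\le C\|a_1-a_2\|_\infty.
\]

Put $\e=1/(2C_*)$, and let $\delta\le\min\{\theta_*,\inf\theta_\Gamma\}$ be small. For each $t$, the map
\[
w\mapsto\delta\big(1-\e\,U_{k(w,\chi(t))}\big)
\]
is a contraction of $\{w\in L^\infty(\Omega):\delta/2\le w\le\delta\}$. Its fixed point $w(t)$ satisfies $|w_t|\le C\delta$, because $\chi_t$ is bounded. It also satisfies
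\[
\io k(w,\chi)\nabla w\cdot\nabla z+\ib\gamma(w-\delta)z=-\e\delta\io z\qquad\forall z\in V.
\]
Hence \eqref{sub} holds as soon as $C\sup_{v\le\delta}c_V(v,\chi)+K\delta\le\e$. This is true for small $\delta$, since $c_V(0,\cdot)=0$ and $\chi$ ranges in a compact set. Thus $\theta\ge\delta/2$ in $Q_T$.

If $\D$ is bounded, Theorem~\ref{thexi} shows that $K$, the bound on $\chi_t$ and the compact set $\D_C$ are independent of $T$. Then so is $\delta$.

\subsection{Conclusion of the uniqueness proof}

Subsection~\ref{low} shows that $T^*>0$ and proves (3). Let $(\theta_1,\chi_1)$ be a solution with $\inf_{Q_T}\theta_1>0$, and let $(\theta_2,\chi_2)$ be any other solution. Suppose that they agree up to a maximal time $t_0<T$. The functions $\chi_i$ and $e(\theta_i,\chi_i)$ are weakly continuous in time. So both solutions start at $t_0$ from the same admissible state, whose temperature has a positive lower bound. By Subsection~\ref{low}, $\theta_2$ stays away from zero for a short time after $t_0$. By Subsection~\ref{diff}, the solutions then agree beyond $t_0$, a contradiction. This proves (1).

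In (2), the solutions satisfy the bounds of Theorem~\ref{thexi} uniformly in $n$. The compactness argument of Subsection~\ref{appr} applies to them, and every limit point is a solution with the limit data. Part (1) identifies it. Theorem~\ref{thuni} is proved.\qed

\begin{remark}\label{lip}
If $\gamma\equiv0$ and $k=k(\theta)$, the Lipschitz estimate of \cite[Thm.~2.5]{CKRS} holds for every $\vp$. Consider two solutions with different initial data and with temperatures bounded away from zero, and put $\hat K=\int_{\theta_2}^{\theta_1}k$. Then $(c^*u+h)_t=\Delta\hat K$. Integrating in time and testing by $\hat K$, as in \cite{CKRS}, gives
\[
\|u\|_{L^2(Q_t)}\le C\big(\|h\|_{L^2(Q_t)}+\|u(0)\|_2+\|\hat\chi(0)\|_2\big).
\]
By \eqref{stab} and Gronwall's lemma, $\|u\|_{L^2(Q_T)}+\max_t\|\hat\chi(t)\|_2\le C_T(\|u(0)\|_2+\|\hat\chi(0)\|_2)$.
\end{remark}

\section{Counterexamples}\label{cex}

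We prove Proposition~\ref{prcex}. Take $d=1$, $\kappa=G=0$, $k=\beta=\theta_\Gamma=1$ and $\mu(\theta)=1+\theta$. Here $e$ depends only on $\theta$, and $e(\theta)=\theta^{1+\alpha}/(1+\alpha)$ for $\theta\le1$.

\paragraph{(a)} Let $\vp=I_{[-1,1]}$, $\sigma(\chi)=-\chi$, $\lambda(\chi)=-\chi^2/2$, $\chi_0=-1/2$ and $e(\theta_0)=1/8$. For spatially constant functions with $|\chi|<1$, the system reads
\[
\theta=\Theta(\chi):=e^{-1}(\chi^2/2),\qquad\chi_t=\frac{\chi+\Theta(\chi)}{1+\Theta(\chi)}.
\]
Since $\alpha>1$, we have $\Theta(\chi)>|\chi|$ for $0<|\chi|\le1$. Near zero, $\Theta(\chi)$ is a positive multiple of $|\chi|^{2/(1+\alpha)}$. The right-hand side of the differential equation is therefore positive for $\chi\ne0$, and its reciprocal is integrable at $0$.

So $(\theta,\chi)$ reaches $(0,0)$ at a finite time $T_0$, and $T^*=T_0$ by Theorem~\ref{thuni}(1). The solution may rest at $(0,0)$ for any length of time. It may then move on to $\chi=1$, where the constraint stops it. Each waiting time gives a global solution.

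\paragraph{(b)} Take the same data, but with $\lambda(\chi)=-(\chi^-)^2/2$. By Theorem~\ref{thuni}(1), every solution agrees with those in (a) up to $T_0$. For later times, \eqref{eq2} and $\theta\ge0$ give $(\chi^-)_t\le\chi^-$ a.e., so $\chi^-=0$. Conservation of energy gives $\io e(\theta)=\frac12\io(\chi^-)^2=0$. Hence $\theta=0$ for $t\ge T_0$.

\paragraph{(c)} Let $\vp(\chi)=\chi$ on $\R$, $\lambda=\sigma=0$, $\chi_0=0$ and $\theta_0=1$. Then $\chi=-t$, $\theta=1+t$ is a solution. It is the only one by Theorem~\ref{thuni}(1).\qed

\end{document}
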